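\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}

\begin{document}
\title{Locality and distance of cyclic LRC codes\\ from one Vandermonde system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tamo, Barg, Goparaju, and Calderbank described a family of optimal cyclic locally recoverable codes (LRC codes) in terms of their zeros. We give a short, self-contained proof of their theorem. The locality of the code, the lower bound on its distance, and the existence of a codeword attaining this bound are obtained as three instances of one Vandermonde system. The proof makes no use of the dual code, and it quotes neither the BCH bound nor the Singleton-like bound.
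\end{abstract}

\section{Introduction}
Codes with locality were introduced in \cite{GHSY} to model storage systems in which a lost symbol has to be rebuilt from a few of the remaining ones.

\begin{definition}[LRC codes]\label{def:LRC}
A linear code $\cC\subset\ff_q^n$ has {\em locality} $r$ if each coordinate $i$ has a {\em recovery set}, i.e., a set of at most $r$ other coordinates whose values determine $c_i$ for all $c\in\cC$. If in addition $\dim\cC=k$, then $\cC$ is called an $(n,k,r)$ LRC code.
\end{definition}

LRC codes of Reed-Solomon type were constructed by polynomial evaluation in \cite{TB}. Tamo, Barg, Goparaju, and Calderbank \cite{TBGC} then gave a cyclic construction whose zeros form a union of two sets, $L$ and $D$. Their main result, \cite[Theorem 3.1]{TBGC}, states that these codes have the largest possible distance for their length, dimension, and locality.

Apart from a count of the zeros, the proof in \cite{TBGC} has three ingredients. A sum over roots of unity produces a dual codeword of weight $r+1$, whose shifts give the recovery sets. The BCH bound estimates the distance from below, and the bound \eqref{eq:SB} stated next estimates it from above. The generalizations in \cite{CXHF,QZF} keep this plan. The shortest earlier proof known to us is that of Chen and Barg \cite[Sec.~I-C]{CB}, written for one choice of $L$ and $D$ and close to \cite[Sec.~3.1]{LXY}. It finds the dual codeword as a multiple of the check polynomial and then quotes the same two bounds. In \cite{KPKTB} locality is derived from a description of the zeros of punctured codes.

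In this paper all three ingredients are replaced by Lemma~\ref{lemma:V}, whose proof takes a few lines. Only the count of the zeros is retained. The point is that $L$ and $D$ are both geometric progressions, and that the classical Vandermonde argument applies to a progression whose ratio has any order. Applied to $D$, it gives the lower bound on the distance. Applied to $L$, it gives the local parity checks. Applied to $L\cap D$, it gives codewords of minimum weight.

The meaning of optimality comes from the Singleton-like bound of \cite{GHSY}, according to which every linear $(n,k,r)$ LRC code has distance
\begin{equation}\label{eq:SB}
d\le n-k-\lceil k/r\rceil+2 .
\end{equation}
As in \cite{TBGC}, a code is {\em optimal} if equality holds in \eqref{eq:SB}. We will establish this equality directly, without assuming the inequality.

\section{The cyclic construction}\label{sect:constr}
Let $n,k,r$ be positive integers such that $n|(q-1)$, $(r+1)|n$, and $r|k$. Put
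$$
\nu=n/(r+1),\qquad \mu=k/r,
$$
and assume that $\mu\le\nu$, which is the condition for the set $D$ below to be nonempty. Fix an element $\alpha\in\ff_q$ of multiplicative order $n$.

A vector $c=(c_0,\dots,c_{n-1})\in\ff_q^n$ is identified with the polynomial $c(x)=\sum_i c_ix^i$. Its {\em support} is the set $\{i: c_i\ne0\}$. Given a set $Z$ of powers of $\alpha$, the {\em cyclic code with defining set} $Z$ consists of all $c$ that vanish on $Z$. These are the multiples of $\prod_{z\in Z}(x-z)$ of degree less than $n$, so the code has dimension $n-|Z|$.

Following \cite{TBGC}, choose integers $l,j,b$ with $0\le l\le r$, $j\equiv l \pmod{r+1}$, and $(b,n)=1$, and let
\begin{gather*}
L=\{\alpha^i:\ i\equiv l \pmod{r+1}\},\\
D=\{\alpha^{j+sb}:\ 0\le s\le n-\mu(r+1)\}.
\end{gather*}
The condition on $j$ says precisely that $\alpha^j\in L$.

\section{Optimality of cyclic $q$-ary LRC codes}
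The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 3.1]{TBGC}}]\label{thm:main}
For every choice of the parameters in Section~\ref{sect:constr}, the cyclic code $\cC$ over $\ff_q$ with defining set $L\cup D$ has dimension $k$, locality $r$, and distance $n-k-\mu+2$. Thus $\cC$ is an optimal $(n,k,r)$ LRC code.
\end{theorem}

We first state the lemma on which the proof rests.

\begin{lemma}\label{lemma:V}
Let $a,\omega\in\ff_q^\ast$, where $\omega$ has order $e$. Suppose that the support of $c$ meets at most $m$ residue classes modulo $e$, and that $c$ vanishes at $a,a\omega,\dots,a\omega^{m-1}$. Then
$$
\sigma_t:=\sum_{i\equiv t\ (\mathrm{mod}\ e)}c_ia^i=0\qquad\text{for every }t,
$$
and $c(a\omega^s)=0$ for every $s$.
\end{lemma}
\begin{IEEEproof}
Let $T$ be the set of classes that meet the support, so that $\sigma_t=0$ for $t\notin T$. Grouping the terms of $c$ by class gives
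\begin{equation}\label{eq:V}
c(a\omega^s)=\sum_{t\in T}\sigma_t\,(\omega^t)^s .
\end{equation}
The left-hand side is zero for $s=0,\dots,|T|-1$. Since the elements $\omega^t$, $t\in T$, are distinct, these equations form a nonsingular Vandermonde system. Hence all the $\sigma_t$ are zero, and so is \eqref{eq:V} for every $s$.
\end{IEEEproof}

\vspace*{.05in}
{\em Remark 1:} The argument is the textbook proof of the BCH bound \cite[Ch.~7]{MS}, with the requirement $e=n$ dropped. Other cases of the lemma are known as well. For $m=e$ it is the locality criterion of \cite{TBGC,KPKTB}. For $m=1$ it underlies the description of the zeros of shortened cyclic codes in \cite{VB} (see also \cite[Sec.~II]{KPKTB}). A Vandermonde determinant on three zeros from $L$ is used in \cite[Sec.~3.3]{LXY} to rule out words of weight three. What we add is the observation that this one statement yields the locality and both bounds on the distance.

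\vspace*{.05in}
\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Put $a=\alpha^j$, $\beta=\alpha^b$, and $\gamma=\beta^{r+1}$. Since $(b,n)=1$, the elements $\beta$ and $\gamma$ have orders $n$ and $\nu$. In particular, $\gamma$ generates the group $\langle\alpha^{r+1}\rangle$, of which $L$ is the coset containing $a$. Therefore
$$
L=\{a\gamma^s:\ 0\le s<\nu\},\qquad D=\{a\beta^s:\ 0\le s\le(\nu-\mu)(r+1)\},
$$
and
\begin{equation}\label{eq:cap}
L\cap D=\{a\gamma^s:\ 0\le s\le\nu-\mu\}.
\end{equation}
Note that $|D|=n-k-\mu+1$, and that every class modulo $\nu$ contains $r+1$ coordinates.

{\em Dimension.} By \eqref{eq:cap} we have $|L\backslash D|=\mu-1$, so $\dim\cC=n-|D|-(\mu-1)=k$.

{\em Locality.} A codeword $c$ vanishes on $L$. Lemma~\ref{lemma:V} with $\omega=\gamma$ and $m=\nu$ gives $\sum_{i\equiv t\ (\mathrm{mod}\ \nu)}c_ia^i=0$ for every $t$. Thus each symbol is determined by the $r$ other symbols of its class.

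{\em No smaller weight.} Let $c$ be a codeword of weight at most $|D|$. It vanishes on $D$, so Lemma~\ref{lemma:V} with $\omega=\beta$ and $m=|D|$ gives $c_ia^i=0$ for every $i$. Thus $c=0$.

{\em A codeword of weight $|D|+1$.} Choose $|D|+1=(\nu-\mu)(r+1)+2$ coordinates within $\nu-\mu+1$ classes modulo $\nu$. Some $c\ne0$ supported on these coordinates vanishes on $D$, because there are more unknowns than linear equations. By \eqref{eq:cap} and Lemma~\ref{lemma:V} with $\omega=\gamma$ and $m=\nu-\mu+1$, it vanishes on all of $L$. Thus $c\in\cC$.

The last two steps show that $d(\cC)=|D|+1=n-k-\mu+2$, which is equality in \eqref{eq:SB}.
\end{IEEEproof}

\section{Remarks and an example}
Nothing in this section is needed for Theorem~\ref{thm:main}.

\vspace*{.05in}
{\em Remark 2:} The recovery sets cannot all be made smaller. If $\cC$ had locality $r'$ with $1\le r'<r$, then $\lceil k/r'\rceil>\mu$, and the distance found above would violate \eqref{eq:SB}.

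\vspace*{.05in}
{\em Remark 3:} It was noted in \cite{CXHF} that the assumption $r|k$ can be removed, and our proof covers this case too. For $1\le k\le\nu r$ put $\mu=\lceil k/r\rceil$ and $D=\{a\beta^s: 0\le s\le n-k-\mu\}$. We have
$$
n-k-\mu=(\nu-\mu)(r+1)+(\mu r-k),\qquad 0\le\mu r-k\le r-1 .
$$
Hence \eqref{eq:cap} still holds, and $|D|+1\le(\nu-\mu+1)(r+1)$ coordinates still fit into $\nu-\mu+1$ classes. The four steps then apply as before.

\vspace*{.05in}
\begin{example}
Take $q=13$, $n=12$, $k=6$, $r=2$, $\alpha=2$, $l=j=0$, and $b=1$. Then $\nu=4$, $\mu=3$, and
$$
L=\{1,8,12,5\},\qquad D=\{1,2,4,8\}.
$$
The local parity checks are $c_t+c_{t+4}+c_{t+8}=0$, $t=0,1,2,3$. The five coordinates $0,4,8,1,5$ lie in two classes modulo $4$. Solving the four equations given by $D$ on these coordinates, we find
$$
c(x)=-1+5x^4+9x^8+x-x^5 .
$$
As the lemma predicts, $c$ also vanishes at $12$ and $5$. It is therefore a codeword of the minimum weight $d=5$.
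\end{example}

\end{document}
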